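\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\hcf}{\operatorname{hcf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the degree sequence K\"uhn--Osthus tiling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyde and Treglown [A degree sequence version of the K\"uhn--Osthus tiling theorem,
Electron.\ J.\ Combin., 2020] gave a degree sequence condition that forces a perfect
$H$-tiling. We give a short proof of their theorem that uses neither the regularity
lemma, nor the blow-up lemma, nor an absorbing set, nor any earlier tiling theorem.
The only results we quote are linear programming duality, Hoeffding's inequality and
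Erd\H{o}s' theorem on complete partite hypergraphs.
\end{abstract}

\maketitle
\begin{center}MSC2020: 05C35, 05C70.\end{center}

\section{Introduction}

\subsection{Minimum degree conditions for tilings}
A \emph{perfect $H$-tiling} of a graph $G$ is a family of copies of $H$ in $G$ whose
vertex sets partition $V(G)$. Suppose that $G$ has $n$ vertices and that $|H|$ divides
$n$. Hajnal and Szemer\'edi~\cite{hs} showed that $\delta(G)\ge(1-1/r)n$ forces such a
tiling when $H=K_r$, and Alon and Yuster~\cite{ay} showed that
$\delta(G)\ge(1-1/\chi(H)+o(1))n$ suffices for every fixed $H$.

Often less is needed. A proper colouring of $H$ is \emph{optimal} if it has $\chi(H)$
colours. Let $\sigma(H)$ be the least size of a colour class in an optimal colouring.
Koml\'os~\cite{kom} proved that, if $o(n)$ vertices may stay uncovered, then $\chi(H)$
can be replaced by the \emph{critical chromatic number}
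\[
\chi_{cr}(H):=(\chi(H)-1)\frac{|H|}{|H|-\sigma(H)}.
\]
Whether the same holds for perfect tilings is a matter of divisibility. Let
$\mathcal D(H)$ be the set of differences between the sizes of two classes of the same
optimal colouring. Let $\hcf_\chi(H)$ be the highest common factor of $\mathcal D(H)$,
or $\infty$ if $\mathcal D(H)=\{0\}$, and let $\hcf_c(H)$ be the highest common factor
of the orders of the components of $H$. One writes $\hcf(H)=1$ in the following two
cases:
\begin{itemize}
\item $\chi(H)\ge3$ and $\hcf_\chi(H)=1$;
\item $\chi(H)=2$, $\hcf_\chi(H)\le2$ and $\hcf_c(H)=1$.
\end{itemize}
K\"uhn and Osthus~\cite{ko} proved that the minimum degree threshold for a perfect
$H$-tiling is $(1-1/\chi_{cr}(H))n+O(1)$ if $\hcf(H)=1$, and $(1-1/\chi(H))n+O(1)$
otherwise.

\subsection{Degree sequence conditions for tilings}
Up to an error of $o(n)$, both thresholds can be relaxed for a linear number of
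vertices. For the second one this is due to Treglown.

\begin{thm}[Treglown~\cite{tre}]\label{thm:tre}
Let $\eta>0$ and let $H$ be a graph with $\chi(H)=r\ge2$. If $n$ is a sufficiently
large multiple of $|H|$, then every graph with degrees $d_1\le\dots\le d_n$ such that
\[
d_i\ge (r-2)n/r+i+\eta n\quad\text{for all }1\le i<n/r
\]
has a perfect $H$-tiling.
\end{thm}

The case of triangles, with no error term, was recently settled by Li and
Zhang~\cite{lz}. Our subject is the corresponding theorem for the first threshold.

\begin{thm}[Hyde and Treglown~\cite{ht}]\label{thm:main}
Let $\eta>0$ and let $H$ be a graph on $h$ vertices with $\chi(H)=r\ge2$ and
$\hcf(H)=1$. There is an integer $n_1=n_1(\eta,H)$ with the following property. Let
$\sigma$ be a real number with $\sigma(H)\le\sigma<h/r$, and put
$\omega:=(h-\sigma)/(r-1)$. If $n\ge n_1$ is a multiple of $h$, then every graph $G$
with degrees $d_1\le\dots\le d_n$ such that
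\[
d_i\ge\left(1-\frac{\omega+\sigma}{h}\right)n+\frac{\sigma}{\omega}\,i+\eta n
\quad\text{for all }1\le i\le\frac{\omega n}{h}
\]
has a perfect $H$-tiling.
\end{thm}

This is the most general form given in~\cite{ht}. The main theorem of that paper is
the case $\sigma=\sigma(H)$, which is included because a graph with $\hcf(H)=1$ has an
unbalanced optimal colouring.

\subsection{Earlier proofs and the present one}
The proof in~\cite{ht} uses the regularity lemma, the blow-up lemma, a lemma of K\"uhn
and Osthus on tiling complete multipartite graphs, and the degree sequence Koml\'os
theorem of Hyde, Liu and Treglown~\cite{hlt}. Hurley, Joos and Lang~\cite{hjl} extended
the result to tiles of different shapes and growing order. They too use the regularity
and blow-up lemmas, and they take the theorem of~\cite{hlt} as a black box.
Lang~\cite{lang} proved, without regularity, a general theorem that reduces perfect
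tiling problems to three conditions (space, divisibility and covering) on typical
subgraphs of constant order. A proof of Theorem~\ref{thm:main} along that route needs
both his theorem and a verification of the three conditions, and the space condition
is a fractional form of the theorem of~\cite{hlt}.

We use none of these results. Two short arguments take their place. The first
(Lemma~\ref{lem:frac}) obtains a perfect fractional tiling directly from the degree
sequence, by examining a single vertex of maximum weight in the dual linear program.
The second (Section~\ref{sec:proof}) starts from an \emph{arbitrary} partition of
$V(G)$ into $h$-sets, and shows that any one part can be retiled perfectly together
with a bounded number of others. As all vertices are treated alike, there is no almost
perfect tiling to build and no set of leftover vertices to absorb.

Several ideas are borrowed. Lang's paper~\cite{lang} is the closest to ours. From it we
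take the division into three conditions and the plan of sampling a graph of constant
order and passing to a complete blow-up of it. Enlarging a tiling by means of
Erd\H{o}s' theorem and the pigeonhole principle is a known way to reach almost perfect
tilings; see Khan~\cite{khan}. Duality was applied to Koml\'os-type problems by Martin,
Mycroft and Skokan~\cite{mms} and by Hladk\'y, Hu and Piguet~\cite{hhp}. The count in
Lemma~\ref{lem:frac} is a dual form of the vertex swapping in~\cite{hlt}, and the
device of adding universal vertices appears in~\cite{kom}. Lemma~\ref{lem:lattice} is
phrased in terms of lattices, following Keevash and Mycroft~\cite{km}, and it builds
cliques from vertices of large degree as in~\cite{ht}. We have not seen the proof of
Lemma~\ref{lem:frac}, or the retiling of an arbitrary partition, elsewhere.

\medskip

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:aux} states the three
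results we quote. In Section~\ref{sec:tools} we show how to tile a complete blow-up.
The deduction of Theorem~\ref{thm:main} is outlined in Section~\ref{sec:overview} and
carried out in Section~\ref{sec:proof}. Section~\ref{sec:tre}, which is not needed for
Theorem~\ref{thm:main}, obtains Theorem~\ref{thm:tre} by the same argument.

\section{Notation and definitions}\label{sec:notation}

Throughout, $H$ is a graph on $h$ vertices with $\chi(H)=r\ge2$, and
$\sigma(H)\le\sigma\le h/r$. (We allow $\sigma=h/r$ for use in Section~\ref{sec:tre}.)
Put $\omega:=(h-\sigma)/(r-1)$, $a:=\sigma/h$ and $b:=\omega/h$, so that
\[
0<a\le b\qquad\text{and}\qquad a+(r-1)b=1.
\]
For $x\ge0$ define
\[
f(x):=(r-2)b+\min\{a,\ ax/b\}.
\]
Then $f$ is non-decreasing, $f(x+y)\le f(x)+y$ for $y\ge0$, and $f(x)=1-b$ for $x\ge b$.

Let $R$ be a graph. For $y\in\mathbb R^{V(R)}$ and $U\subseteq V(R)$ we write
$y(U):=\sum_{v\in U}y(v)$, and we call $y(V(R))$ the \emph{total} of $y$. A
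\emph{distribution} is a non-negative vector of total $1$. We write $e_v$ for the unit
vector at $v$, $\one$ for the all-ones vector, and $[s]:=\{1,\dots,s\}$. The degree
sequence condition will be used in the following form.

\begin{define}\label{def:good}
A distribution $\mu$ on $V(R)$ is \emph{good} if every non-empty $Z\subseteq V(R)$
contains a vertex $u$ with $\mu(N(u))>f(\mu(Z))$.
\end{define}

Taking $Z=\{v\}$ shows that $\mu(N(v))>(r-2)b$ for every vertex $v$. The inequalities
are strict and finite in number, so every distribution sufficiently close to a good one
is good.

A \emph{bottle} in $R$ is a distribution supported on a copy of $K_r$ that has value
$a$ at one vertex, its \emph{neck}, and value $b$ at the other $r-1$ vertices. The
\emph{profile} of a homomorphism $\phi\colon H\to R$ is the vector
$(|\phi^{-1}(v)|)_{v\in V(R)}$, which has total $h$. Sending the classes of an optimal
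colouring of $H$ to distinct vertices of a copy of $K_r$ always gives a homomorphism.

For a graph $F$ and $X\subseteq V(F)$, the \emph{blow-up} $F(m;X)$ is formed as
follows. Each vertex outside $X$ is replaced by a \emph{cluster} of $m$ vertices, each
vertex of $X$ is a cluster on its own, and the clusters of adjacent vertices are
completely joined.

\section{Auxiliary results}\label{sec:aux}

\begin{thm}[Linear programming duality; see~\cite{sch}]\label{thm:lp}
Let $\mathcal T$ be a finite family of vectors in $\mathbb R^V$, and suppose that
$\mu=\sum_{T\in\mathcal T}p_TT$ for some $p_T\ge0$. Then the $p_T$ can be chosen to
minimise $t:=\sum_Tp_T$, and they can be chosen rational if all the vectors are
rational. For a minimiser there is $w\in\mathbb R^V$ such that $w\cdot\mu=t$ and
$w\cdot T\le1$ for all $T\in\mathcal T$, with equality whenever $p_T>0$.
\end{thm}

\begin{thm}[Hoeffding~\cite{hoe}]\label{thm:hoe}
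If $Y$ is a sum of at most $s$ independent random variables with values in $[0,1]$,
then $\mathbb P(|Y-\mathbb EY|\ge t)\le2e^{-2t^2/s}$ for all $t>0$.
\end{thm}

\begin{thm}[Erd\H{o}s~\cite{erd}]\label{thm:erd}
For all $s,m\in\mathbb N$ and $\delta>0$ there is $N_0(s,m,\delta)$ such that the
following holds. If $\mathcal P$ is a set of size $N\ge N_0(s,m,\delta)$, then every
subset of $\mathcal P^s$ of size at least $\delta N^s$ contains a product
$\mathcal A_1\times\dots\times\mathcal A_s$ with
$|\mathcal A_1|=\dots=|\mathcal A_s|=m$.
\end{thm}

The last statement is the usual one, that a dense $s$-uniform hypergraph contains a
complete $s$-partite hypergraph, applied to an $s$-partite hypergraph whose parts are
copies of $\mathcal P$.

\section{Tools for the proof of Theorem~\ref{thm:main}}\label{sec:tools}

\subsection{Fractional tilings}

\begin{lem}\label{lem:frac}
Every good distribution $\mu$ on a graph $R$ is a convex combination of bottles in $R$.
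\end{lem}

\begin{proof}
Let $V:=V(R)$, and form $R^+$ by adding $r-1$ new vertices, each adjacent to every
other vertex. Choose coefficients $p_T\ge0$, indexed by the bottles $T$ in $R^+$, so
that
\[
\sum_Tp_TT(v)=\mu(v)\quad\text{for all }v\in V
\]
and $t:=\sum_Tp_T$ is as small as possible. Such coefficients exist because each
$v\in V$ forms a $K_r$ with the new vertices. Summing over $V$ gives
$1=\sum_Tp_TT(V)\le t$. If $t=1$, then every $T$ with $p_T>0$ lies in $R$ and we are
done. So suppose that $t>1$.

Apply Theorem~\ref{thm:lp} to the restrictions of the bottles to $V$, and extend the
resulting vector $w$ by zero on the new vertices. Let $W$ be the maximum of $w$, and
let $Z$ be the set of vertices at which it is attained. Since $W\ge w\cdot\mu=t>1$, we
have $Z\subseteq V$. Choose $u\in Z$ with $\mu(N_R(u))>f(\mu(Z))$. Let
$M:=V\setminus N_R(u)$ be the set of vertices of $R^+$ not adjacent to $u$, including
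$u$ itself.

Fix a bottle $T$ with $p_T>0$, supported on a clique $K$. Then $w\cdot T=1$, and no
bottle has a larger inner product with $w$. We claim that
\begin{equation}\label{eq:swap}
\text{if }v\in K\text{ and }M\cap K\subseteq\{v\},\text{ then }v\in Z.
\end{equation}
Indeed, moving the value $T(v)$ from $v$ to $u$ then gives a bottle, so $w(u)\le w(v)$.

We may take the neck $v_0$ of $T$ to minimise $w$ on $K$. (If $a<b$, then otherwise
moving the neck would increase $w\cdot T$. If $a=b$, then any vertex of $K$ can serve
as the neck.) Thus $w(v_0)\le w\cdot T=1<W$, and so $v_0\notin Z$. By~\eqref{eq:swap},
$M$ contains a vertex $v\in K\setminus\{v_0\}$, and $T(v)=b$. By~\eqref{eq:swap} again,
either $M$ contains a second vertex of $K$, or $v\in Z$. In both cases
\[
T(M)\ge b\qquad\text{and}\qquad T(M)+\frac ab\,T(Z)\ge a+b.
\]
Multiply by $p_T$ and sum over $T$. Since $M,Z\subseteq V$ and $t>1$, the same two
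inequalities hold with $\mu$ in place of $T$. Hence
\[
\mu(N_R(u))=1-\mu(M)\le(1-a-b)+\min\Big\{a,\ \frac ab\,\mu(Z)\Big\}=f(\mu(Z)),
\]
contrary to the choice of $u$.
\end{proof}

\begin{cor}\label{cor:frac}
Let $\mu$ be a good distribution on $R$.
\begin{itemize}
\item[(i)] If $\mu(U)>(r-2)b$, then $U$ contains $r-1$ vertices of some copy of $K_r$
in $R$.
\item[(ii)] The vector $\mu$ is a non-negative combination of profiles.
\end{itemize}
\end{cor}

\begin{proof}
For (i), Lemma~\ref{lem:frac} gives a bottle $T$ with $T(U)>(r-2)b$, and every value of
$T$ is at most $b$.

For (ii) it is enough to consider a single bottle $T$, on a clique $K$. Fix an optimal
colouring of $H$ with a class of size $\sigma(H)$. Averaging the profiles of all
bijections from the colour classes to $K$ gives the value $h/r$ at each vertex of $K$.
Averaging only over those that send the class of size $\sigma(H)$ to the neck gives
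$\sigma(H)$ at the neck and equal values on the rest of $K$. As
$\sigma(H)\le\sigma\le h/r$, the vector $hT$ is a convex combination of these two
averages.
\end{proof}

\subsection{Divisibility}
Let $\Lambda$ be the additive group generated by the profiles in $R$. Write $u\sim v$
if $e_u-e_v\in\Lambda$; this is an equivalence relation on $V(R)$.

\begin{lem}\label{lem:lattice}
If $\hcf(H)=1$ and $R$ has a good distribution $\mu$, then $\Lambda$ contains every
integer vector whose total is divisible by $h$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:frac}, $R$ contains $K_r$, so $\Lambda$ contains a vector of total
$h$. It therefore suffices to show that all vertices are equivalent. Suppose that an
edge $uv$ lies in a copy of $K_r$. Map the classes of an optimal colouring of $H$ to
this clique, and then exchange the classes at $u$ and $v$. Subtracting the two profiles
shows that $d(e_u-e_v)\in\Lambda$ for each $d\in\mathcal D(H)$. So
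\begin{equation}\label{eq:hcf}
\hcf_\chi(H)\,(e_u-e_v)\in\Lambda\quad\text{whenever $uv$ lies in a copy of $K_r$}.
\end{equation}

\emph{Case 1: $r\ge3$.} Call a vertex $u$ \emph{big} if $\mu(N(u))>1-b$. As $\mu$ is
good, every set of measure at least $b$ contains a big vertex. It follows by induction
on $j\ge0$ that every set of measure greater than $jb$ contains a copy of $K_{j+1}$:
for $j\ge1$, pick a big vertex in the set and pass to its neighbourhood. If $u$ is big
and $v\in N(u)$, then $\mu(N(u)\cap N(v))>(r-3)b$. So $uv$ lies in a copy of $K_r$, and
$u\sim v$ by~\eqref{eq:hcf}. Every vertex has a big neighbour, since $(r-2)b\ge b$, and
any two big vertices have a common neighbour, since $b<1/2$. Hence all vertices are
equivalent.

\emph{Case 2: $r=2$.} For each edge $uv$ we have $2(e_u-e_v)\in\Lambda$
by~\eqref{eq:hcf}. Since $\hcf_c(H)=1$, some component of $H$ has odd order. Map $H$ to
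$uv$ and exchange the two sides of this component only. The profile changes by an odd
multiple of $e_u-e_v$, so $u\sim v$.

Now let $u$ and $v$ be arbitrary. They have neighbours $u'$ and $v'$ respectively, and
we have just seen that $u\sim u'$ and $v\sim v'$. Map $H$ to $uu'$, and then move one
component, of order $k$ say, to $vv'$. Subtracting the two profiles shows that
$k(e_u-e_v)\in\Lambda$. The possible values of $k$ have highest common factor $1$, so
$u\sim v$.
\end{proof}

\subsection{Tiling a blow-up}

\begin{lem}\label{lem:blowup}
Suppose that $\hcf(H)=1$. Let $F$ be a graph whose vertex set is partitioned into sets
$S$ and $X$ with $|X|=h$. Suppose that the uniform distribution on $R:=F[S]$ is good,
and that each vertex of $X$ has more than $(r-2)b|S|$ neighbours in $S$. Then $F(m;X)$
has a perfect $H$-tiling for some $m\in\mathbb N$.
\end{lem}

\begin{proof}
Let $x\in X$. By Corollary~\ref{cor:frac}(i) there are a copy $K$ of $K_r$ in $R$ and a
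vertex $v\in K$ such that $x$ is adjacent to all of $K-v$. Map the classes of an
optimal colouring of $H$ to $K$, and then move one vertex of $H$ from $v$ to $x$. This
is a homomorphism to $F$ that uses $x$ exactly once and no other vertex of $X$. Do this
for every $x\in X$. For all large $m$ we obtain $h$ disjoint copies of $H$ in $F(m;X)$
that cover $X$. The number $z(v)$ of vertices they use from the cluster of $v\in S$
does not depend on $m$, and $z(S)=h(h-1)$. Let $\Phi$ be the finite set of profiles in
$R$. By Lemma~\ref{lem:lattice}, $z=\sum_{y\in\Phi}c_yy$ for some integers $c_y$.

For a small enough rational $\gamma>0$, the vector $\one-\gamma\sum_{y\in\Phi}y$ is a
positive multiple of a good distribution. By Corollary~\ref{cor:frac}(ii) it is a
non-negative combination of profiles, and by Theorem~\ref{thm:lp} the coefficients can
be taken rational. Hence $\one=\sum_{y\in\Phi}\lambda_yy$, where every $\lambda_y$ is
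rational and \emph{strictly} positive. Choose a large $m$ such that each
$m\lambda_y-c_y$ is a non-negative integer. Then
\[
m\one-z=\sum_{y\in\Phi}(m\lambda_y-c_y)\,y.
\]
The left-hand side lists the numbers of uncovered vertices in the clusters. Any set
consisting of $y(v)$ vertices from the cluster of each $v\in S$ spans a copy of $H$. So
taking $m\lambda_y-c_y$ such sets for each $y\in\Phi$ completes the tiling.
\end{proof}

\section{Proof overview}\label{sec:overview}

Split $V(G)$ into blocks of size $h$, and suppose that some block $X$ does not span a
copy of $H$. The graph formed by $X$ and $s$ random blocks usually satisfies the
hypotheses of Lemma~\ref{lem:blowup}. There are boundedly many possibilities for this
graph, so one of them, $F$, occurs for a positive proportion of all $s$-tuples of
blocks. Theorem~\ref{thm:erd}, applied to these tuples, gives a copy of a blow-up of
$F$ whose vertex set is \emph{a union of whole blocks}, one of which is $X$. We replace
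those blocks by a perfect $H$-tiling of the blow-up. This repairs $X$ and spoils no
other block.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Setting up}
Put $\eps:=\eta/4$, and choose an integer $s\ge2/\eps$ with
$4h(s+1)e^{-\eps^2s/2}\le1/4$. Let $\Omega:=\{0,\dots,s\}\times[h]$ and
$\Omega_0:=\{0\}\times[h]$. There are at most $2^{|\Omega|^2}$ graphs $F$ on $\Omega$.
So there is an $m_0$ such that, whenever one of them has a blow-up $F(m;\Omega_0)$ with
a perfect $H$-tiling, it has one with $m\le m_0$. Put $\delta:=2^{-|\Omega|^2-1}$ and
\[
n_1:=h\cdot\max\{4(s+1)^2,\ N_0(s,m_0,\delta)\}.
\]
These constants depend only on $\eta$ and $H$, and not on $\sigma$.

Let $G$ be as in the theorem. For a vertex $v$ let
$L(v):=\{u\in V(G):d_G(u)\le d_G(v)\}$, so that $d_G(v)=d_{|L(v)|}$. The hypothesis
with $i=\min\{|L(v)|,\lfloor bn\rfloor\}$ gives $d_G(v)\ge nf(|L(v)|/n)+\eta n-1$. As
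$n>1/\eps$,
\begin{equation}\label{eq:deg}
\frac{d_G(v)}{n}>f\left(\frac{|L(v)|}{n}\right)+3\eps\quad\text{for all }v\in V(G).
\end{equation}

Let $\mathcal P$ be a partition of $V(G)$ into $N:=n/h$ \emph{blocks} of size $h$,
chosen so that as many blocks as possible span a copy of $H$. Suppose for a
contradiction that some block $X$ does not. Number the vertices of each block from $1$
to $h$.

\subsection{Sampling blocks}
Given $(B_1,\dots,B_s)\in\mathcal P^s$, put $B_0:=X$. Call the tuple \emph{typical} if
$B_0,\dots,B_s$ are distinct and, for all $0\le i\le s$, all $v\in B_i$ and both sets
$A\in\{N_G(v),L(v)\}$,
\begin{equation}\label{eq:typ}
\Bigg|\frac1{sh}\sum_{j\in[s]\setminus\{i\}}|A\cap B_j|-\frac{|A|}{n}\Bigg|\le\eps.
\end{equation}

\begin{claim}\label{cl:half}
At least half of the tuples in $\mathcal P^s$ are typical.
\end{claim}

\begin{proof}
Choose $B_1,\dots,B_s$ independently and uniformly from $\mathcal P$. Condition on
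$B_i$, and fix $v\in B_i$ and $A$. The variables $|A\cap B_j|/h$ with
$j\in[s]\setminus\{i\}$ are independent, lie in $[0,1]$ and have mean $|A|/n$. The mean
of their sum is thus within $1\le\eps s/2$ of $s|A|/n$. By Theorem~\ref{thm:hoe},
\eqref{eq:typ} fails with probability at most $2e^{-\eps^2s/2}$. There are $2h(s+1)$
such conditions, so all of them hold with probability at least $3/4$. Two of
$B_0,\dots,B_s$ coincide with probability at most $(s+1)^2/N\le1/4$.
\end{proof}

The \emph{pattern} of a typical tuple is the graph $F$ on $\Omega$ in which $(i,k)$ is
adjacent to $(j,\ell)$ exactly when $i\ne j$ and the $k$th vertex of $B_i$ is adjacent
in $G$ to the $\ell$th vertex of $B_j$.

\begin{claim}\label{cl:pattern}
If $F$ is the pattern of a typical tuple, then $F(m;\Omega_0)$ has a perfect $H$-tiling
for some $m\le m_0$.
\end{claim}

\begin{proof}
Identify $(i,k)$ with the $k$th vertex of $B_i$, and let $\mu$ be the uniform
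distribution on $S:=B_1\cup\dots\cup B_s$. Let $v\in S\cup X$. By~\eqref{eq:typ}, and
since a block has measure at most $1/s\le\eps$,
\[
\mu(N_F(v)\cap S)\ge\frac{d_G(v)}n-\eps\qquad\text{and}\qquad
\mu(L(v)\cap S)\le\frac{|L(v)|}n+2\eps.
\]
Together with~\eqref{eq:deg} this gives
\[
\mu(N_F(v)\cap S)>f(|L(v)|/n)+2\eps\ge f(\mu(L(v)\cap S)).
\]
In particular, each $v\in X$ has more than $(r-2)b|S|$ neighbours in $S$. Moreover, if
$Z\subseteq S$ is non-empty and $u\in Z$ has the largest degree in $G$, then
$Z\subseteq L(u)\cap S$, and so $\mu(N_F(u)\cap S)>f(\mu(Z))$. Hence $\mu$ is a good
distribution on $F[S]$. The claim follows from Lemma~\ref{lem:blowup} and the choice of
$m_0$.
\end{proof}

\subsection{Retiling}
By Claim~\ref{cl:half}, at least $\delta N^s$ typical tuples have the same pattern $F$.
Let $m\le m_0$ be given by Claim~\ref{cl:pattern}. By Theorem~\ref{thm:erd} there are
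sets $\mathcal A_1,\dots,\mathcal A_s\subseteq\mathcal P$, each of size $m$, such that
every tuple in $\mathcal A_1\times\dots\times\mathcal A_s$ is typical with pattern $F$.
Put $\mathcal A_0:=\{X\}$. The blocks of a typical tuple are distinct from each other
and from $X$, so $\mathcal A_0,\dots,\mathcal A_s$ are pairwise disjoint.

For $(i,k)\in\Omega$, let $V_{i,k}$ be the set of $k$th vertices of the blocks in
$\mathcal A_i$. For $i\ne j$, any block of $\mathcal A_i$ and any block of
$\mathcal A_j$ occur together in some member of
$\mathcal A_0\times\dots\times\mathcal A_s$. So $V_{i,k}$ and $V_{j,\ell}$ are
completely joined in $G$ whenever $(i,k)$ and $(j,\ell)$ are adjacent in $F$. Thus the
union of the $sm+1$ blocks in $\mathcal A_0\cup\dots\cup\mathcal A_s$ spans a copy of
$F(m;\Omega_0)$, and therefore has a perfect $H$-tiling.

Replace these $sm+1$ blocks by the vertex sets of the $sm+1$ tiles. Every new block
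spans a copy of $H$, whereas the discarded block $X$ did not. This contradicts the
choice of $\mathcal P$. Hence every block of $\mathcal P$ spans a copy of $H$, and $G$
has a perfect $H$-tiling. \qed

\section{Proof of Theorem~\ref{thm:tre}}\label{sec:tre}

Let $H$ be any graph with $\chi(H)=r\ge2$, and take $\sigma=h/r$, so that $a=b=1/r$.
The hypothesis of Theorem~\ref{thm:tre} with $i=\min\{|L(v)|,\lceil n/r\rceil-1\}$
gives~\eqref{eq:deg}. The assumption $\hcf(H)=1$ was used only in the proof of
Lemma~\ref{lem:lattice}, to show that all vertices of $R$ are equivalent. When $a=b$ we
can argue as follows instead.

If $K$ is a copy of $K_r$, $v\in K$, and $u$ is adjacent to all of $K-v$, then
$u\sim v$: map $H$ to $K$ and move one vertex from $v$ to $u$. Now let $Z$ be an
equivalence class, and choose $u\in Z$ as in Definition~\ref{def:good}. If $u$ has
exactly $r-1$ neighbours in a copy of $K_r$, then the remaining vertex lies in $Z$. If
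it has $r$, then the whole clique lies in $Z$. So every bottle $T$ satisfies
$T(N(u))\le(r-2)b+T(Z)$, and Lemma~\ref{lem:frac} gives
\[
(r-2)b+\min\{b,\mu(Z)\}<\mu(N(u))\le(r-2)b+\mu(Z).
\]
The minimum must therefore be $b$, and so $\mu(N(u))>1-b$. Thus every equivalence class
contains a big vertex. The common neighbourhood of two big vertices has measure greater
than $1-2b=(r-2)b$. By Corollary~\ref{cor:frac}(i) it contains $r-1$ vertices of a copy
of $K_r$, and both big vertices are equivalent to the remaining vertex of that clique.
So there is only one class, and the rest of the proof is unchanged. \qed

\end{document}
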